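\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\BE}{\mathbf E}
\newcommand{\BI}{\mathbf I}
\newcommand{\BM}{\mathbf M}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\dif}{\mathrm d}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\No}{\textup{\textnumero}}

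\title[K\"ahler-Ricci solitons on two families of Fano threefolds]
{K\"ahler-Ricci solitons on two families of Fano threefolds via the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miao and Wang that the smooth Fano threefolds of families \No2.28 and \No3.14 carry K\"ahler-Ricci solitons. Kiselman's minimum principle and the symmetries of the Hesse cubic give an $\alpha$-invariant estimate modulo scaling, which closes the classical continuity method. The proof uses neither K-stability nor numerical computation.

We also reprove their equivalence between the weighted K-stability of these threefolds and the GIT-stability of plane cubics, by one formula read off from the anticanonical ring.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler-Ricci soliton on a Fano manifold is a K\"ahler form $\omega$ with $\Ric(\omega)-\omega=L_V\omega$ for a real holomorphic vector field $V$. Solitons are unique up to automorphisms \cite{TZ00,TZ02}, and they can exist where K\"ahler-Einstein metrics are obstructed. They exist on all toric Fano manifolds \cite{WZ04}, and there is a combinatorial test for torus actions of complexity one \cite{IS17}. Miao and Wang found examples of complexity two which vary in moduli. The purpose of this paper is to simplify the proof of their result.

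\begin{thm}[{\cite[Theorem 1.1]{MW23}}]\label{thm:soliton}
If $X$ is a smooth member of the Mori-Mukai family \No\textup{2.28} or \No\textup{3.14}, then $X$ carries a K\"ahler-Ricci soliton.
\end{thm}

The first family consists of the blowups of $\IP^3$ along smooth plane cubics $C$. In the second, a point off the plane is blown up as well. Allowing $C$ to be singular gives the algebraic form of the result. Here $\xi_0$ is the soliton candidate of the $\IC^*$-action fixing the plane and the point.

\begin{thm}[{\cite[Theorem 1.3]{MW23}}]\label{thm:GIT}
Let $C$ be any plane cubic and let $X$ be either of the two blowups. Then $(X,\xi_0)$ is weighted K-semistable exactly when $C$ is GIT-semistable, and weighted K-polystable exactly when $C$ is GIT-polystable (which includes GIT-stable).
\end{thm}

The proof in \cite{MW23} develops a weighted Abban-Zhuang theory, applies it to several flags, and evaluates the resulting integrals numerically. Wang \cite[Example 5.5]{Wan24} later treated all weight functions. He reduces to the K-stability of a log pair on $\IP^2$ by a general criterion built on adjunction and refinement along toric divisors; see \cite{Mal24} for a related unweighted reduction. In both proofs the metric comes from the Yau-Tian-Donaldson theorem for solitons \cite{HL23,BLXZ23}.

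Our proof of Theorem \ref{thm:soliton} needs none of this. Its inputs are the continuity method and three classical facts about plurisubharmonic (psh) functions. Here is the idea. A metric on $-K_X$ is a psh function $\varphi$ on $\IC^3\setminus\{0\}$. After a suitable rescaling of $\IC^3$, the minimum principle bounds $\varphi$ from below by a logarithmically homogeneous psh function of degree $6$, that is, by a metric on $-K_{\IP^2}$. A smooth cubic is preserved by the Heisenberg group of order $27$, and the $\alpha$-invariant of $\IP^2$ for this group is at least $1$. So $X$ has $\alpha$-invariant at least $1$ modulo scaling (Theorem \ref{thm:alpha}). The modified K-energy is unchanged by scaling, and Tian's argument applies.

Theorem \ref{thm:GIT} is proved independently. An invariant valuation $v$ on $X$ restricts to a valuation $\bar v$ on $\IP^2$, and a direct count gives
\[
A_X(v)-S^g(v)\ \ge\ (1-c)\big(A_{\IP^2}(\bar v)-S_{\IP^2}(\bar v)\big)+c\big(A_{\IP^2}(\bar v)-\bar v(C)\big),
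\]
with equality for quasi-monomial $\bar v$. The value of the constant $c\in(0,1)$ plays no role. The first bracket is nonnegative, and so is the second when $(\IP^2,C)$ is log canonical.

\begin{rmk}
Several ideas are borrowed. S\"u\ss\ \cite{Sus13} compared the $\alpha$-invariant of a \emph{symmetric} $\IT$-variety with that of its quotient. Our threefolds are not symmetric, and we compensate by translating along the torus, as in \cite{WZ04}. Partial Legendre transforms are used for solitons in \cite{BWN14}. Lemma \ref{lem:plane} and its method are known from \cite{Nad90,CS11}. Section \ref{sec:soliton} adapts standard arguments of \cite{Tia87,BM87,Tia00}; compare \cite[Section 3]{LZ17}. The formula above is an explicit form of the reduction in \cite{Wan24}, split by interpolation as in \cite{LS14}. What we add is Theorem \ref{thm:alpha} and the direct derivation of that formula.
\end{rmk}

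Section \ref{sec:prelim} fixes notation and states the analytic results we quote. Section \ref{sec:alpha} contains the main estimate. Theorems \ref{thm:soliton} and \ref{thm:GIT} are proved in Sections \ref{sec:soliton} and \ref{sec:GIT} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sub:notation}
Let $f(z_1,z_2,z_3)$ be a nonzero cubic form, $C=\{z_0=f=0\}\subseteq\IP^3$ and $o=[1:0:0:0]$. Put $\kappa=0$ for \No2.28 and $\kappa=2$ for \No3.14. Then $\pi:X\to\IP^3$ is the blowup of the ideal $\CI=(z_0,f)\cdot\mathfrak m_o^{\kappa}$, and $\CO(-K_X)=\CI\cdot\pi^*\CO(4)$. Locally $X$ is smooth or a hypersurface $z_0w=f(1,x,y)$, so its singularities are canonical, of type $cA$. Since $\CI$ is generated by cubics, $-K_X$ is ample.

Setting $z_0=1$ identifies $U=\IC^3\setminus\{0\}$ with an open subset of $X$. The scaling action of $\IT=\IC^*$ on $U$ extends to $X$. A form $P$ of degree $4m$ in $\CI^m$ defines the section $P(1,z)(\partial_1\wedge\partial_2\wedge\partial_3)^{\otimes m}$ of $-mK_X$, and for $m\gg0$ these are all the sections. We write $\Sigma\subseteq U$ for the unit sphere and $\dif\lambda$ for Lebesgue measure.

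Until the end of Section \ref{sec:soliton}, $C$ is smooth. We take $f$ proportional to a Hesse form $z_1^3+z_2^3+z_3^3+az_1z_2z_3$, with $\max_\Sigma|f|=1$. Let $G\subseteq \mathrm U(3)$ be the compact group generated by the unit scalars and
\[
\sigma_1(z)=(z_2,z_3,z_1),\qquad \sigma_2(z)=(z_1,\zeta z_2,\zeta^2z_3),\qquad \zeta=e^{2\pi\sqrt{-1}/3}.
\]
It preserves $|f|$ and acts on $X$.

\subsection{Plurisubharmonic functions}
On a compact K\"ahler manifold $(Y,\omega)$, the $\omega$-psh functions with supremum $0$ form a compact subset of $L^1$. We also use the following three results.

\begin{itemize}
\item \emph{Minimum principle} \cite{Kis78}. If $\Phi(z,\tau)$ is psh on $U\times\IC$ and independent of $\mathrm{Im}\,\tau$, then $\inf_\tau\Phi(\cdot,\tau)$ is psh or identically $-\infty$.
\item \emph{Nadel vanishing} \cite{Nad90}. Let $Y$ be projective, and let $e^{-\psi}$ be a singular metric on a line bundle $L$ whose curvature dominates a K\"ahler form. The holomorphic germs $F$ with $|F|^2e^{-\psi}$ locally integrable form a nonzero coherent ideal $\CJ$, and $H^q(Y,K_Y\otimes L\otimes\CJ)=0$ for $q>0$.
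\item \emph{Semicontinuity} \cite[Theorem 0.2]{DK01}. Suppose $\int_Ye^{-bu}\omega^{\dim Y}<\infty$ for all $0<b<b_0$ and all $u$ in an $L^1$-compact set of $\omega$-psh functions. Then for each such $b$ the integral is bounded on that set.
\end{itemize}

\subsection{The soliton equation}
Let $\CH$ be the convex set of $G$-invariant functions $\varphi$ on $U$ such that $e^{-\varphi}\dif\lambda$ extends to a smooth positive volume form on $X$ and $\omega_\varphi=\ddb\varphi$ extends to a K\"ahler form. Pulling back the volume form by $z\mapsto e^sz$, $s\in\IR$, replaces $\varphi$ by
\[
\varphi^s(z)=\varphi(e^sz)-6s .
\]
This is strictly convex in $s$, since $\varphi$ is strictly psh and circle invariant. The polynomials $z_iz_j$ and $z_if$ define sections of $-K_X$, whose norms are bounded on $X$. Thus $(|z|^4+|z|^2|f|^2)e^{-\varphi}$ is bounded. Equivalently, for some constant $B_\varphi$,
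\begin{equation}\label{eq:growth}
\varphi^s(y)\ge\log\big(e^{-2s}+e^{2s}|f(y)|^2\big)-B_\varphi\qquad(y\in\Sigma,\ s\in\IR).
\end{equation}

The function $\theta_\varphi=\partial_s\varphi^s|_{s=0}\in C^\infty(X)$ is a moment map for the circle action. The Duistermaat-Heckman measure $(\theta_\varphi)_*\omega_\varphi^3$ is independent of $\varphi$, and hence so is the range of $\theta_\varphi$. By \eqref{eq:growth}, $\theta_\varphi$ takes both signs. So there are constants $\xi\in\IR$ and $V_\xi>0$ such that, for all $\varphi\in\CH$,
\begin{equation}\label{eq:xi}
\mu_\varphi:=V_\xi^{-1}e^{\xi\theta_\varphi}\omega_\varphi^3\quad\text{satisfies}\quad\int_X\dif\mu_\varphi=1,\qquad\int_X\theta_\varphi\,\dif\mu_\varphi=0 .
\end{equation}
If $\mu_\varphi=e^{-\varphi}\dif\lambda$, then $\Ric(\omega_\varphi)-\omega_\varphi=\xi\ddb\theta_\varphi$, so $\omega_\varphi$ is a soliton.

\subsection{The continuity method}
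Fix $\varphi_0\in\CH$ with $\int e^{-\varphi_0}\dif\lambda=1$, and write $u=\varphi-\varphi_0\in C^\infty(X)$. We recall the functionals of \cite{TZ02,CTZ05}. The energy $\BE$ is determined by $\BE(\varphi_0)=0$ and $\dif\BE_\varphi=\mu_\varphi$, and
\begin{gather*}
\BI(\varphi)=\int_Xu\,(\dif\mu_{\varphi_0}-\dif\mu_\varphi),\qquad
\BQ(\varphi)=\BE(\varphi)-\int_Xu\,\dif\mu_\varphi,\\
\BM(\varphi)=\int_X\log\frac{\mu_\varphi}{e^{-\varphi}\dif\lambda}\,\dif\mu_\varphi-\BE(\varphi)
=\int_X\log\frac{\mu_\varphi}{e^{-\varphi_0}\dif\lambda}\,\dif\mu_\varphi-\BQ(\varphi).
\end{gather*}
Here $\BQ$ is the functional usually written $I-J$, and $\BM$ is the modified K-energy. Adding a constant to $\varphi$ does not change $\BI$, $\BQ$ or $\BM$. By \eqref{eq:xi}, $\frac{\dif}{\dif s}\BE(\varphi^s)=0$. Hence
\begin{equation}\label{eq:invariance}
\BE(\varphi^s)=\BE(\varphi),\qquad\BM(\varphi^s)=\BM(\varphi).
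\end{equation}

As in the unweighted case, there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:IJ}
0\le\delta\,\BI\le\BQ\le(1-\delta)\,\BI\quad\text{on }\CH.
\end{equation}
Indeed, $\BQ=\int_0^1rp(r)\,\dif r$ and $\BI-\BQ=\int_0^1(1-r)p(r)\,\dif r$, where
\[
p(r)=-\frac{\dif}{\dif r}\int_Xu\,\dif\mu_{\varphi_0+ru}=\int_X|\partial u|^2_{\omega_{\varphi_0+ru}}\dif\mu_{\varphi_0+ru}.
\]
As $\theta$ is uniformly bounded, $p$ is uniformly comparable to $q(r)=\int_X\sqrt{-1}\partial u\wedge\bar\partial u\wedge\omega_{\varphi_0+ru}^2$, a polynomial of degree at most two. On such polynomials the norms $\int_0^1r|q|$ and $\int_0^1(1-r)|q|$ are equivalent, which gives \eqref{eq:IJ}.

The following statement is the continuity method for solitons, valid on any Fano manifold, written in our notation.

\begin{thm}[\cite{Zhu00,TZ00,CTZ05}; see also \cite{Mab03}]\label{thm:continuity}
There are $t_*\in(0,1]$ and a smooth family $\varphi_t\in\CH$, $0<t<t_*$, of solutions of
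\begin{equation}\label{eq:path}
\mu_{\varphi_t}=e^{-t\varphi_t-(1-t)\varphi_0}\dif\lambda
\end{equation}
along which $\BM$ is nonincreasing. If $\BI(\varphi_t)$ stays bounded as $t\to t_*$, then $t_*=1$ and \eqref{eq:path} has a smooth solution at $t=1$.
\end{thm}

The family is the maximal branch given by the implicit function theorem, starting from the solution at $t=0$, which is unique up to a constant. It is determined by $\varphi_0$, and is therefore $G$-invariant.

\section{An $\alpha$-invariant estimate modulo scaling}\label{sec:alpha}

\subsection{Homogeneous potentials}
Let $\CL$ be the set of $G$-invariant psh functions $h$ on $U$ with $h(e^sz)=h(z)+s$ and $\max_\Sigma h=0$. For example, $h_0=\frac13\log|f|\in\CL$.

\begin{lem}\label{lem:plane}
For $0<b<6$ we have $\sup_{h\in\CL}\int_\Sigma e^{-bh}<\infty$.
\end{lem}

\begin{proof}
The functions $h-\log|z|$ form a compact set of quasi-psh functions on $\IP^2$. By semicontinuity, it suffices to show that the multiplier ideal $\CJ\subseteq\CO_{\IP^2}$ of each $bh$ is trivial. Suppose it is not.

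For $k\ge0$, apply Nadel vanishing to the weight $bh+(2k+6-b)\log|z|$ on $\CO(k+3)$. It shows that $n(k)=\dim H^0(\CJ(k))$ equals $\chi(\CJ(k))$, a quadratic polynomial in $k$ with leading coefficient $\frac12$. The group $G$ acts on $H^0(\CJ(k))$. The commutator of $\sigma_1$ and $\sigma_2$ acts by the scalar $\zeta^{\pm k}$ and has determinant one, so $3$ divides $n(1)$ and $n(2)$. Since $\CJ$ is nontrivial, $n(0)=0$ and $n(1)<3$. Hence $n(1)=0$ and $n(k)=k(k-1)/2$. Then $n(2)=1$, a contradiction.
\end{proof}

\subsection{Centered potentials}
Call $\varphi\in\CH$ \emph{centered} if
\[
\max_\Sigma\varphi=0\le\max_\Sigma\varphi^s\quad\text{for all }s\in\IR .
\]
By \eqref{eq:growth}, the function $s\mapsto\max_\Sigma\varphi^s$ attains its minimum. So every $\varphi\in\CH$ becomes centered after scaling and adding a constant.

\begin{thm}\label{thm:alpha}
For each $0<\alpha<1$ there is a constant $B$ such that, for every centered $\varphi\in\CH$, the function $u=\varphi-\varphi_0$ satisfies
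\[
\sup_Xu\le B,\qquad\int_Xe^{-\alpha u}\,e^{-\varphi_0}\dif\lambda\le B .
\]
\end{thm}

\begin{proof}
A psh function on $U$ extends across the origin. Hence the strictly convex function $s\mapsto\varphi(e^sz)$ is increasing, and $6+\theta_\varphi>0$ on $U$. In particular $u\le-\varphi_0$ on the shell $\frac12<|z|<1$. Since $u-\sup_Xu$ is uniformly bounded in $L^1(X)$, this bounds $\sup_Xu$ from above.

Next we find $y_\pm\in\Sigma$ with
\[
\varphi(y_\pm)=0,\qquad\theta_\varphi(y_-)\le0\le\theta_\varphi(y_+).
\]
Take $s_k\downarrow0$ and $y_k\in\Sigma$ with $\varphi^{s_k}(y_k)\ge0\ge\varphi(y_k)$, and let $y_+$ be a limit point of the $y_k$. For $y_-$ take $s_k\uparrow0$. Put $d_\pm=6+\theta_\varphi(y_\pm)$, so that $0<d_-\le6\le d_+$, and define
\[
h_\pm(z)=\frac1{d_\pm}\inf_{s\in\IR}\big(\varphi(e^sz)-d_\pm s\big).
\]
These functions are $G$-invariant, and they satisfy $h_\pm(e^sz)=h_\pm(z)+s$ and $d_\pm h_\pm\le\varphi$. At $z=y_\pm$ the convex function being minimized is critical at $s=0$, so $h_\pm(y_\pm)=0$. By the minimum principle, $h_\pm\in\CL$.

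Writing $6$ as a convex combination of $d_+$ and $d_-$, we get $\varphi\ge b_+h_++b_-h_-$ with $b_\pm\ge0$ and $b_++b_-=6$. By homogeneity,
\begin{equation}\label{eq:minorant}
\varphi^s(y)\ge b_+h_+(y)+b_-h_-(y)\qquad(y\in\Sigma,\ s\in\IR).
\end{equation}
On the other hand, \eqref{eq:growth} for $\varphi_0$ and the substitution $s\mapsto s-\frac12\log|f(y)|$ give
\[
\int_\IR e^{-(1-\alpha)\varphi_0^s(y)}\dif s\le B'|f(y)|^{-(1-\alpha)}=B'e^{-3(1-\alpha)h_0(y)},
\]
where $B'$ depends only on $\alpha$ and $\varphi_0$. In polar coordinates $z=e^sy$ we have $\dif\lambda=e^{6s}\dif s\,\dif y$, so
\[
\int_Xe^{-\alpha u-\varphi_0}\dif\lambda
=\int_\Sigma\int_\IR e^{-\alpha\varphi^s-(1-\alpha)\varphi_0^s}\,\dif s\,\dif y
\le B'\int_\Sigma e^{-\alpha b_+h_+-\alpha b_-h_--3(1-\alpha)h_0}\,\dif y .
\]
The three coefficients in the last exponent add up to $b=3+3\alpha<6$. H\"older's inequality and Lemma \ref{lem:plane} finish the proof.
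\end{proof}

\section{Existence of solitons in the families \No2.28 and \No3.14}\label{sec:soliton}

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
Below, $O(1)$ denotes a constant independent of $\varphi$ and $t$. Take $\delta$ from \eqref{eq:IJ} and put $\alpha=1-\delta/2$. For centered $\varphi$, Jensen's inequality and the two bounds of Theorem \ref{thm:alpha} give
\[
\int_X\log\frac{\mu_\varphi}{e^{-\varphi_0}\dif\lambda}\,\dif\mu_\varphi
\ge-\alpha\int_Xu\,\dif\mu_\varphi-\log\int_Xe^{-\alpha u-\varphi_0}\dif\lambda
\ge\alpha\,\BI(\varphi)-O(1).
\]
By \eqref{eq:IJ}, it follows that
\begin{equation}\label{eq:coercive}
\BM(\varphi)\ge\tfrac\delta2\,\BI(\varphi)-O(1)\quad\text{for centered }\varphi.
\end{equation}

Let $\varphi_t$ be as in Theorem \ref{thm:continuity}, with $t_*/2\le t<t_*$. Let $\psi_t$ be a centered potential obtained from $\varphi_t$ by scaling and adding a constant. By \eqref{eq:invariance}, $\BM(\psi_t)=\BM(\varphi_t)\le\BM(\varphi_{t_*/2})$. Thus $\BI(\psi_t)\le O(1)$ by \eqref{eq:coercive}.

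It remains to undo the scaling. By \eqref{eq:invariance} and a change of variables,
\[
\BQ(\varphi_t^s)=\BE(\varphi_t)-\int_X(\varphi_t-\varphi_0^{-s})\,\dif\mu_{\varphi_t}.
\]
This is convex in $s$, and its derivative at $s=0$ is $-\int_X\theta_{\varphi_0}\dif\mu_{\varphi_t}$. We claim that the derivative vanishes. For $\rho=t\varphi_t+(1-t)\varphi_0$, the integral $\int_Xe^{-\rho^s}\dif\lambda$ is independent of $s$. Differentiating it, and using \eqref{eq:path} and \eqref{eq:xi}, we get
\[
0=\int_X\big(t\theta_{\varphi_t}+(1-t)\theta_{\varphi_0}\big)\dif\mu_{\varphi_t}=(1-t)\int_X\theta_{\varphi_0}\,\dif\mu_{\varphi_t},
\]
as claimed. So $s=0$ minimizes $\BQ(\varphi_t^s)$, and
\[
\delta\,\BI(\varphi_t)\le\BQ(\varphi_t)\le\BQ(\psi_t)\le\BI(\psi_t)\le O(1).
\]
By Theorem \ref{thm:continuity}, equation \eqref{eq:path} is solvable at $t=1$, and the solution is a soliton.
\end{proof}

\section{Weighted K-stability and GIT of plane cubics}\label{sec:GIT}

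In this section $f$ is any nonzero cubic form. We use only the first two paragraphs of Section \ref{sub:notation}.

\subsection{Weighted expected vanishing order}
Write $a_+=\max\{a,0\}$. For forms $P_k(z_1,z_2,z_3)$ of degree $k$, the sum $\sum_kz_0^{4m-k}P_k$ lies in $(z_0,f)^m$ exactly when $f^{(k-3m)_+}$ divides $P_k$ for all $k$. The section defined by $P_k$ has $\IT$-weight $j=k-3m$. So for $m\gg0$ the weight spaces of $H^0(X,-mK_X)$ are
\begin{equation}\label{eq:weights}
R_{m,j}=f^{j_+}\cdot\IC[z_1,z_2,z_3]_{m\,d(j/m)},\qquad d(a)=3+a-3a_+,\qquad\kappa-3\le \frac jm\le1 .
\end{equation}
Let $g(a)=e^{-\xi_0a}$. The weights $g(j/m)\dim R_{m,j}$, placed at the points $j/m$ and normalized, converge to the probability measure $\nu$ on $[\kappa-3,1]$ proportional to $g(a)d(a)^2\dif a$. The soliton candidate $\xi_0$ is defined by
\begin{equation}\label{eq:barycenter}
\int a\,\dif\nu=0 .
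\end{equation}

All valuations below are real, trivial on $\IC$, and of finite log discrepancy $A$ in the sense of \cite{JM12}. For a $\IT$-invariant valuation $v$ on $X$, let $S_{m,j}(v)$ be the mean of $v/m$ over a basis of $R_{m,j}$ compatible with the filtration by $v$. Then
\[
S^g(v)=\lim_{m\to\infty}\frac{\sum_jg(j/m)\dim R_{m,j}\cdot S_{m,j}(v)}{\sum_jg(j/m)\dim R_{m,j}} .
\]
We use the valuative definition of stability, as in \cite[Section 3]{MW23}. Fix a maximal torus $\IT'\subseteq\mathrm{Aut}(X)$ containing $\IT$. For a real cocharacter $\eta$ of $\IT'$, let $\wt_\eta$ be the valuation given by the lowest $\eta$-weight.

\begin{defi}
The pair $(X,\xi_0)$ is \emph{weighted K-semistable} if $A_X(v)\ge S^g(v)$ for all $\IT$-invariant $v$. It is \emph{weighted K-polystable} if, in addition, every $\IT'$-invariant $v$ with $A_X(v)=S^g(v)$ is of the form $\wt_\eta$.
\end{defi}

Let $S_{\IP^2}$ denote the usual expected vanishing order with respect to $-K_{\IP^2}$.

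\begin{lem}\label{lem:formula}
Put $c=\int a_+\dif\nu\in(0,1)$. Let $v$ be a $\IT$-invariant valuation on $X$, and let $\bar v$ be its restriction to $\IC(X)^\IT=\IC(\IP^2)$. Then
\begin{equation}\label{eq:formula}
A_X(v)-S^g(v)\ge(1-c)\big(A_{\IP^2}(\bar v)-S_{\IP^2}(\bar v)\big)+c\big(A_{\IP^2}(\bar v)-\bar v(C)\big),
\end{equation}
with equality if $\bar v$ is quasi-monomial.
\end{lem}

\begin{proof}
We may assume $v(z_1)\le v(z_2),v(z_3)$. Put $(t,x,y)=(z_1,z_2/z_1,z_3/z_1)$. Then $\bar v$ has its center on $\IA^2_{x,y}$, and invariance means that $v(\sum F_kt^k)=\min_k\{\bar v(F_k)+kv(t)\}$ for $F_k\in\IC(x,y)$. Let $D\in|-K_X|$ be the divisor of $z_1^3\,\partial_1\wedge\partial_2\wedge\partial_3$. It is the polar divisor of $\frac{\dif t}t\wedge\dif x\wedge\dif y$. Hence
\begin{equation}\label{eq:A}
A_X(v)-v(D)=A_{\IA^2\times\IP^1,\ \IA^2\times\{0,\infty\}}(v)\ge A_{\IP^2}(\bar v).
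\end{equation}
For the inequality, recall that $A$ is the supremum of its values on the monomial retractions to log smooth models. If $(Y,\Gamma)$ is such a model over $\IA^2$, retract $v$ to $(Y\times\IP^1,\Gamma\times\IP^1+Y\times\{0,\infty\})$. The result has the same log discrepancy, for the pair in \eqref{eq:A}, as the retraction of $\bar v$ to $(Y,\Gamma)$. If $\bar v$ is monomial on $(Y,\Gamma)$, then $v$ equals its retraction, and \eqref{eq:A} is an equality.

The value of $v$ on a section $f^{j_+}P\in R_{m,j}$ is $mv(D)+jv(t)+j_+\bar v(C)+\bar v(P(1,x,y))$. The mean of $\bar v$ over a compatible basis of the forms of degree $n$ is $\frac n3S_{\IP^2}(\bar v)+o(n)$. So, uniformly in $a=j/m$,
\[
S_{m,j}(v)=v(D)+a\,v(t)+a_+\bar v(C)+\big(1+\tfrac a3-a_+\big)S_{\IP^2}(\bar v)+o(1).
\]
Integrating against $\nu$ and using \eqref{eq:barycenter} gives $S^g(v)=v(D)+c\,\bar v(C)+(1-c)S_{\IP^2}(\bar v)$. Combine this with \eqref{eq:A}.
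\end{proof}

\subsection{Comparison with GIT-stability}
We need three standard facts about the plane.
\begin{enumerate}
\item[(a)] $\IP^2$ is K-semistable, that is, $A_{\IP^2}\ge S_{\IP^2}$ \cite[Section 7]{BJ20}. For a valuation that is monomial in linear coordinates, with weights $0,a_2,a_3\ge0$, both sides equal $a_2+a_3$.
\item[(b)] If $C$ has simple normal crossings, then $A_{\IP^2}(\bar v)=\bar v(C)$ only when $\bar v$ is monomial with respect to the components of $C$ \cite[Section 5]{JM12}.
\item[(c)] A cubic is GIT-semistable exactly when it is reduced with at worst nodes. It is GIT-polystable exactly when it is smooth or a triangle \cite[Chapter 10]{Dol03}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:GIT}]
If $C$ is GIT-semistable, then $(\IP^2,C)$ is log canonical by (c). Both brackets in \eqref{eq:formula} are nonnegative, so $(X,\xi_0)$ is weighted K-semistable.

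If $C$ is GIT-unstable, the Hilbert-Mumford criterion gives linear coordinates and a monomial valuation $v$ on $\IC^3$, with weights $0,a_2,a_3\ge0$, such that $\bar v(C)>a_2+a_3$. By (a) and the equality case of Lemma \ref{lem:formula}, $A_X(v)<S^g(v)$.

It remains to decide polystability when $C$ is GIT-semistable. The action of the connected group $\IT'$ descends to $\IP^3$ by Blanchard's lemma. As it commutes with $\IT$, the torus $\IT'$ lies in $\mathrm{GL}_3$, and it preserves $C$. If $A_X(v)=S^g(v)$, then both brackets in \eqref{eq:formula} vanish.

{\bf Case (A).} $C$ is smooth. If $A_X(v)=S^g(v)$, then $\bar v$ is a multiple of $\ord_C$ by (b). Since $S_{\IP^2}(\ord_C)=\frac13<1=A_{\IP^2}(\ord_C)$, the multiple is zero. So $v=\wt_\eta$ for a real cocharacter $\eta$ of $\IT$, and $(X,\xi_0)$ is weighted K-polystable.

{\bf Case (B).} $f=z_1z_2z_3$. Then $\IT'$ is the diagonal torus. If $A_X(v)=S^g(v)$, then by (b) $v$ is monomial in $z_1,z_2,z_3$, that is, $v=\wt_\eta$. Again $(X,\xi_0)$ is weighted K-polystable.

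{\bf Case (C).} $C$ has a node $p$ and is not a triangle. Let $v$ be the order of vanishing along the line in $\IC^3$ over $p$. It is $\IT'$-invariant, since $\IT'$ fixes $p$. We have $A_{\IP^2}(\bar v)=S_{\IP^2}(\bar v)=\bar v(C)=2$, so $A_X(v)=S^g(v)$. Suppose $v=\wt_\eta$. In coordinates diagonalizing $\IT'$, the weights of $\eta$ are then $0,1,1$. As $f$ is a $\IT'$-eigenvector, all its monomials have weight $v(f)=2$. Thus $f=z_1q(z_2,z_3)$ and $C$ is a triangle, a contradiction. So $(X,\xi_0)$ is not weighted K-polystable.
\end{proof}

\begin{rmk}
This section uses only that $g$ is positive and continuous and satisfies \eqref{eq:barycenter}, so it also covers the general weights of \cite{Wan24}. For \No2.28, the values $0.773902$, $2.773902$, $3.773902$ and $5.226098$ of $S^g$ computed in \cite{MW23} are $1-c$, $3-c$, $4-c$ and $5+c$. Together with \cite{HL23,BLXZ23}, Case (A) gives a second proof of Theorem \ref{thm:soliton}.
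\end{rmk}

\end{document}
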